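\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\key}{\mathsf{k}}
\newcommand{\tri}{\triangleright}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\title[The Undecidability of Amalgamation]{The Undecidability of Amalgamation
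in Finitely Generated Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We assign to a Turing machine $\T$ a finite algebra $\A^*(\T)$ whose variety
has the amalgamation property exactly when $\T$ runs forever. Hence no
algorithm can tell from the tables of a finite algebra whether it generates a
variety with the amalgamation property. All of the varieties used have a
semilattice operation and the congruence extension property. It follows that
deductive interpolation and the existence of a model completion are also
undecidable for finitely generated varieties.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{span} in a variety $\V$ is a pair of embeddings $f_1:\B\to\C_1$ and
$f_2:\B\to\C_2$ between members of $\V$. An \emph{amalgam} of the span is an
algebra $\D\in\V$ together with embeddings $g_i:\C_i\to\D$ such that
$g_1f_1=g_2f_2$. The variety has the \emph{amalgamation property (AP)} if every
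span has an amalgam. It has the \emph{congruence extension property (CEP)} if
each congruence of a subalgebra of a member $\C$ is the restriction of a
congruence of $\C$. The AP is the algebraic counterpart of interpolation, and
it is necessary for the existence of a model completion. See \cite{KMPT} and
\cite{MMT} for surveys.

This paper concerns the \emph{amalgamation problem for finite algebras}: is
there an algorithm which, given a finite algebra $\A$ of finite type, decides
whether the variety $\V(\A)$ that it generates has the AP? If the AP fails in
$\V(\A)$, then it fails at a span of finite algebras, and such a span can be
found by searching. The question is whether one can compute a point at which to
stop the search.

For varieties presented by finitely many identities, Pigozzi \cite{Pigozzi}
shows that the AP is undecidable. For varieties presented by a finite algebra,
the known results are positive and assume a congruence identity. Kearnes
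\cite{Kearnes}, extending work of Koll\'ar \cite{Kollar}, gives an algorithm
that decides whether $\V(\A)$ is congruence modular and has enough injectives.
(Having enough injectives is the conjunction of the AP, the CEP, and residual
smallness.) Fussner and Metcalfe \cite[Theorem 5.1]{FussnerMetcalfe} decide the
AP for finitely generated congruence distributive varieties whose finitely
subdirectly irreducible members are closed under subalgebras. To our knowledge
the problem for arbitrary finite algebras has remained open. A different
problem, in which the input is a universal sentence in a relational language,
is studied by Rydval \cite{Rydval}.

Undecidability results about $\V(\A)$ go back to McKenzie
\cite{McKenzieResidual,McKenzieTarski}, who simulates a Turing machine in the
powers of a finite flat algebra and so proves that having a finite residual
bound and being finitely based are undecidable. Moore \cite{Moore} proves the
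same for having definable principal subcongruences, and Nurakunov and
Stronkowski \cite{NS} build on his algebra to treat profiniteness. Moore's idea
is to add an operation with which arbitrarily long Maltsev chains can be
rewritten into a few short forms. One unbounded obstruction remains, and the
machine determines whether it occurs.

We too encode a machine in a finite flat algebra, and our shortening of closed
walks in a graph resembles Moore's rewriting of Maltsev chains.
The main result is that the amalgamation problem for finite algebras is
undecidable, and in fact $\Pi^0_1$-complete. It remains so for varieties that
have a semilattice operation, the CEP, and definable principal congruences.

Here is the mechanism. Some elements of our algebras are edges of a graph, and
each edge carries a charge in $\ZZ_2$. The only thing that can obstruct
amalgamation is a closed walk whose total charge is not computed in the common
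subalgebra $\B$, since two extensions of $\B$ may then disagree about it.
Composition operations shorten every closed walk until it is a loop whose
charge can be read, or a directed cycle. Directed cycles can be shortened only
in the presence of a key, and the key is generated when the machine, using the
cycle as its tape, gets all the way around. A machine that runs forever gets
around every cycle. A machine that halts does not get around a long one.

Section \ref{sec:defining} defines the algebra $\A^*(\T)$. Section
\ref{sec:SIs} describes the finite subdirectly irreducible members of its
variety and reduces the AP to them. Section \ref{sec:running} explains how
$\T$ runs along a path. Section \ref{sec:halts} exhibits a span with no amalgam
when $\T$ halts, and Section \ref{sec:does not halt} proves the AP when it does
not. The consequences are collected in Section \ref{sec:conclusion}.

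Several ingredients are borrowed. The use of coordinates as tape cells, the
markers $1,H,2$, and the device of an operation that is inert until a certain
element is generated all come from McKenzie \cite{McKenzieResidual}. The
correspondence between partial algebras and their flat extensions is due to
Willard \cite{Willard} and Jackson \cite{Jackson}, and we reprove the part that
we need. The passage from subdirectly irreducible algebras to the whole variety
is the argument of Gr\"atzer and Lakser \cite{GratzerLakser}. What is new is
the use of charges on cycles to make amalgamation depend on the machine.

\section{Defining $\A^*(\T)$} \label{sec:defining}
A \emph{Turing machine} $\T$ has a finite set $Q$ of states, an initial state
$q_1$, a finite alphabet $\Gamma$ with a blank symbol $\square$, and a tape
with cells $1,2,3,\ldots$. An \emph{instruction} $(q,a,b,\mu,q')$ tells the
machine, when it is in state $q$ and scans $a$, to write $b$, to move in the
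direction $\mu\in\{\text{left},\text{right}\}$, and to change to state $q'$.
There is at most one instruction for each pair $(q,a)$. The machine starts at
time $0$ on cell $1$ of a blank tape, and it \emph{halts} if it reaches a
situation to which no instruction applies.

We assume throughout that \emph{the head never tries to move left from cell
$1$, and that it visits every cell if $\T$ does not halt}. Any machine can be
put into this form effectively, without changing whether it halts. Simulate it
on a one-way tape with a marked first cell, writing a fresh symbol in place of
the blank. After each simulated step, send the head to the first blank cell,
write the fresh symbol there, and return.

We first define a partial algebra $\PP=\PP(\T)$. Let $N=\{1,H,2\}$, and let
$\prec$ be the relation on $N$ whose only instances are
\[
  1\prec 1,\qquad 1\prec H,\qquad H\prec 2,\qquad 2\prec 2.
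\]
A word over $N$ is a \emph{chain} if consecutive letters are related by
$\prec$. A chain contains $H$ at most once. The universe $P$ of $\PP$ is the
disjoint union of the following sets:
\begin{align*}
  E_d &= \{d\}\times N\times N\times\ZZ_2 \quad (d=-1,0,1)
    && \text{(edges of degree $d$)},\\
  Z &= \{[z]\mid z\in\ZZ_2\} && \text{(scalars)},\\
  \Omega &= \{\bot,\top\} && \text{(truth values)},\\
  Y &= Q\times N\times N\times(\Gamma\cup\{*\}) && \text{(configurations)},\\
  K &= \{\key\} && \text{(the key)}.
\end{align*}
The \emph{charge} of an edge $(d,s,t,z)$ or of a scalar $[z]$ is $z$. Other
elements have no charge. We write $x\sim y$ if $x$ and $y$ are equal or differ
only in their charge.

Each operation below is undefined except where we give it a value. The first
operations record the $\sim$-class of an element as a truth value. For each
$a\in P$ there is a total operation
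\[
  \chi_a(x)=\begin{cases} \top & \text{if } x\sim a,\\
    \bot & \text{otherwise}, \end{cases}
\]
and there is the Sheffer stroke $x\uparrow y=\neg(x\mathbin{\&}y)$, defined for
$x,y\in\Omega$.

The next operations compose edges, reverse them, and read the charge of a loop.
For all degrees $d,d'$ with $|d+d'|\leq 1$, let
\begin{gather*}
  M_{d,d'}\big((d,s,t,z),(d',t,u,z')\big)=(d+d',s,u,z+z'),\\
  R_d(d,s,t,z)=(-d,t,s,z),\qquad
  \tr(0,s,s,z)=[z],\qquad
  [z]+[z']=[z+z'].
\end{gather*}
There is no operation that composes two edges of degree $1$. The key removes
this restriction by lowering the degree:
\[
  S\big(\key,(1,s,t,z)\big)=(0,s,t,z).
\]

The remaining operations simulate $\T$. In a configuration $(q,o,v,c)$, the
entry $q$ is the state, $o$ is the vertex at which the run began, $v$ is the
vertex under the head, and $c$ remembers the content of the cell marked $H$.
The value $c=*$ means that this memory has been abandoned. A run is started and
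finished by
\[
  I(1,s,t,z)=(q_1,s,t,\square)
  \qquad\text{and}\qquad
  G(q,o,o,c)=\key.
\]
For each instruction $\iota=(q,a,b,\mu,q')$ there is a binary operation
$F_\iota$. It is defined at the pair $\big((q,o,v,c),(1,s,t,z)\big)$ exactly
when
\begin{enumerate}
  \item[(F1)] $v=s$ if $\mu=\text{right}$, and $v=t$ if $\mu=\text{left}$; and
  \item[(F2)] if $v=H$, then $c\in\{a,*\}$.
\end{enumerate}
Its value is then $(q',o,v',c')$, where $v'=t$ if $\mu=\text{right}$, $v'=s$ if
$\mu=\text{left}$, and
\[
  c'=\begin{cases}
    * & \text{if } c=* \text{ or } s\not\prec t,\\
    b & \text{if } c\neq *,\ s\prec t, \text{ and } v=H,\\
    c & \text{otherwise}.
  \end{cases}
\]

This completes the definition of $\PP$. We record three of its features.
\begin{enumerate}
  \item[(P1)] Whether an operation is defined, and the $\sim$-class of its
  value, depend only on the $\sim$-classes of the arguments.
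  \item[(P2)] Only $M_{d,d'}$, $R_d$, $\tr$, $+$, and $S$ take values that have
  a charge.
  \item[(P3)] Each argument place of the operations in (P2) accepts elements
  from just one of the sets $E_{-1},E_0,E_1,Z,K$.
\end{enumerate}

Index sets are finite and nonempty unless we say otherwise. An operation is
defined at a tuple from the power $\PP^L$ if it is defined in every coordinate.
We write $\B\leq\PP^L$ if $B$ is a nonempty subset of $P^L$ that is closed
under the operations wherever they are defined, and $\B$ carries the induced
operations. A map $h$ between partial algebras is a \emph{homomorphism} if,
whenever $f(x_1,\ldots,x_k)$ is defined, $f(h(x_1),\ldots,h(x_k))$ is defined
and equals $h(f(x_1,\ldots,x_k))$.

The \emph{flat extension} $\B^\flat$ of a partial algebra $\B$ is the total
algebra on $B\cup\{\zero\}$ in which every previously undefined value is
$\zero$. In particular, an operation of $\B$ returns $\zero$ if one of its
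arguments is $\zero$. The algebra $\B^\flat$ also has the constant $\zero$ and
the two operations
\[
  x\wedge y=\begin{cases} x & \text{if } x=y,\\
    \zero & \text{otherwise},\end{cases}
  \qquad\qquad
  x\tri y=\begin{cases} y & \text{if } x\neq\zero,\\
    \zero & \text{otherwise}.\end{cases}
\]
We define
\[
  \A^*(\T)=\PP(\T)^\flat,
\]
and from now on we write $\V$ for $\V(\A^*(\T))$. The algebra $\A^*(\T)$ is
finite, has finitely many operations, all at most binary, and is computable
from $\T$. In $\V$ the operation $\wedge$ is a semilattice operation with least
element $\zero$, the set $\{\zero\}$ is a subuniverse, and
\begin{equation} \label{eq:identities}
\begin{gathered}
  x\tri x\approx x,\qquad
  (x\tri y)\tri z\approx x\tri(y\tri z)\approx y\tri(x\tri z),\\
  x\wedge(x\tri y)\approx x\wedge y,\qquad \zero\tri x\approx\zero.
\end{gathered}
\end{equation}

\section{Subdirectly irreducible algebras in $\V(\A^*(\T))$} \label{sec:SIs}
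Nothing in this section depends on the behavior of $\T$. Let $\Fl$ be the class
of algebras isomorphic to $\B^\flat$ for some $\B\leq\PP^L$. Equivalently,
$\Fl$ consists of the isomorphic copies of the nontrivial subalgebras of the
algebras $(\PP^L)^\flat$.

\begin{lem} \label{lem:flat}
The map $\A^*(\T)^L\to(\PP^L)^\flat$ that fixes $P^L$ and sends all other
tuples to $\zero$ is a surjective homomorphism. Every member of $\Fl$ belongs
to $\V$ and is simple.
\end{lem}
\begin{proof}
If an argument of an operation has a $\zero$ entry, then so does the value. If
all arguments lie in $P^L$, then the value has a $\zero$ entry exactly when the
corresponding value in $(\PP^L)^\flat$ is $\zero$, and otherwise the two values
agree. This proves the first assertion, and hence $\Fl\subseteq\V$.

Suppose that a congruence of $\B^\flat$ relates distinct elements $x,y$ with
$x\neq\zero$. Then it relates $x=x\wedge x$ to $x\wedge y=\zero$, and so it
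relates every $z=x\tri z$ to $\zero\tri z=\zero$.
\end{proof}

\begin{defn}
For $\D\in\V$ and $e\in D\setminus\{\zero\}$, let $\theta_e^{\D}$ be the set of
pairs $(x,y)\in D^2$ such that either
\begin{enumerate}
  \item $x\tri e\neq e$ and $y\tri e\neq e$, or
  \item $x\tri e=y\tri e=e$ and $e\tri x=e\tri y$.
\end{enumerate}
\end{defn}

The definition has no quantifiers. Thus, if $\B$ is a subalgebra of $\D$ that
contains $e$, then $\theta_e^{\D}$ restricts to $\theta_e^{\B}$.

\begin{lem} \label{lem:theta}
If $\D\in\V$ is finite and $e\in D\setminus\{\zero\}$, then $\theta_e^{\D}$ is
a congruence and $\D/\theta_e^{\D}\in\Fl$.
\end{lem}
\begin{proof}
Since $\D$ is a quotient of a finitely generated free algebra of $\V$, there
are a subalgebra $\D'$ of a finite power $\A^*(\T)^L$ and a surjective
homomorphism $g:\D'\to\D$. For $x\in D'$ put
$\Supp(x)=\{l\in L\mid x(l)\neq\zero\}$, so that
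$\Supp(x\tri y)=\Supp(x)\cap\Supp(y)$. Let
\[
  U=\{x\in D'\mid g(x)\tri e=e\}.
\]
By \eqref{eq:identities}, $U$ contains every preimage of $e$ and is closed
under $\tri$. Hence some $p\in U$ has a support $J$ that is contained in the
support of every member of $U$. Replacing $p$ by $p\tri e'$, where $g(e')=e$,
we may assume that $g(p)=e$. If $J\subseteq\Supp(x)$, then $x\tri p=p$, and so
$x\in U$. Therefore
\[
  U=\{x\in D'\mid J\subseteq\Supp(x)\},
\]
and $J$ is nonempty because $\zero\notin U$.

Let $\psi:\D'\to(\PP^J)^\flat$ be the projection to $J$ followed by the
homomorphism of Lemma \ref{lem:flat}. Then $\psi(x)=\zero$ exactly when
$x\notin U$. Let $x,y\in U$. If $\psi(x)=\psi(y)$, then $p\tri x=p\tri y$, and
so $e\tri g(x)=e\tri g(y)$. Conversely, suppose that $e\tri g(x)=e\tri g(y)$.
Then $(p\tri x)\wedge(p\tri y)$ has the same image under $g$ as $p\tri x$, so
it belongs to $U$. Its support therefore contains $J$, which means that $x$ and
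$y$ agree on $J$.

We have shown that $\psi(x)=\psi(y)$ if and only if
$(g(x),g(y))\in\theta_e^{\D}$. Hence $\theta_e^{\D}$ is a congruence and
$\D/\theta_e^{\D}\cong\psi(\D')$. This algebra is nontrivial because
$\psi(p)\neq\zero$.
\end{proof}

\begin{lem} \label{lem:kernels}
Let $\D\in\V$ be finite.
\begin{enumerate}
  \item For distinct $x,y\in D$ there is $e\neq\zero$ with
  $(x,y)\notin\theta_e^{\D}$.
  \item If $\pi$ is a homomorphism from $\D$ to a member of $\Fl$ and
  $\pi(D)\neq\{\zero\}$, then $\ker\pi=\theta_e^{\D}$ for some $e\neq\zero$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may assume that $x\wedge y\neq x$, so that $x\neq\zero$. Take $e=x$.
If $(x,y)\in\theta_e^{\D}$, then $x\tri y=x\tri x=x$, and
\eqref{eq:identities} gives $x\wedge y=x\wedge(x\tri y)=x$, a contradiction.

For (2), list the elements not sent to $\zero$ as $u_1,\ldots,u_k$, and put
$e=u_1\tri\cdots\tri u_k$. Then $\pi(e)\neq\zero$. By \eqref{eq:identities} we
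have $u_j\tri e=e$ for each $j$. Conversely, $x\tri e=e$ implies
$\pi(x)\neq\zero$. Since $\pi(e\tri x)=\pi(x)$ for every $x$, it follows that
$\theta_e^{\D}\subseteq\ker\pi$. The quotient by $\theta_e^{\D}$ is simple and
$\pi$ is not constant, so equality holds.
\end{proof}

\begin{cor} \label{cor:CEP}
The finite subdirectly irreducible members of $\V$ are the members of $\Fl$,
and $\V$ has the CEP.
\end{cor}
\begin{proof}
The first assertion follows from Lemmas \ref{lem:flat}, \ref{lem:theta}, and
\ref{lem:kernels}(1). Let $\B$ be a subalgebra of a finite $\C\in\V$, and let
$\alpha$ be a congruence of $\B$. By the first assertion and Lemma
\ref{lem:kernels}(2), $\alpha$ is the intersection of a family of congruences
$\theta_e^{\B}$. The intersection of the corresponding congruences
$\theta_e^{\C}$ restricts to $\alpha$.

In any variety, a failure of the CEP is witnessed by finitely many elements,
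and hence occurs in a finitely generated algebra. Since $\V$ is locally finite,
the finite case suffices.
\end{proof}

A locally finite variety with the CEP has definable principal congruences
(Baldwin and Berman \cite{BaldwinBerman}). Thus, unlike the varieties of
\cite{Moore}, $\V$ has definable principal subcongruences whether or not $\T$
halts.

\begin{lem} \label{lem:reduction}
If every span of members of $\Fl$ has an amalgam in $\V$, then $\V$ has the AP.
\end{lem}
\begin{proof}
First let $\C_1,\C_2\in\V$ be finite, with a common subalgebra $\B$.

\begin{claim}
For distinct $x,y\in C_1$ there are $\D\in\V$ and homomorphisms
$u_i:\C_i\to\D$ that agree on $B$ and satisfy $u_1(x)\neq u_1(y)$.
\end{claim}
\begin{claimproof}
By Lemmas \ref{lem:theta} and \ref{lem:kernels}(1), some homomorphism
$\pi_1:\C_1\to\F_1\in\Fl$ separates $x$ and $y$. If $\pi_1(B)=\{\zero\}$, take
$u_1=\pi_1$ and let $u_2$ be constantly $\zero$.

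Otherwise $\pi_1(\B)\in\Fl$, and by Lemma \ref{lem:kernels}(2) the kernel of
$\pi_1|_B$ is $\theta_e^{\B}$ for some $e\in B\setminus\{\zero\}$. Let $\pi_2$
be the quotient map from $\C_2$ to $\F_2=\C_2/\theta_e^{\C_2}\in\Fl$. The maps
$\pi_1$ and $\pi_2$ have the same kernel on $B$, so $\pi_1(b)\mapsto\pi_2(b)$
embeds $\pi_1(\B)$ in $\F_2$. Amalgamate $\F_1$ and $\F_2$ over $\pi_1(\B)$,
and compose the resulting embeddings with $\pi_1$ and $\pi_2$.
\end{claimproof}

The claim also holds with $\C_1$ and $\C_2$ interchanged. The product of all
the algebras $\D$ obtained in this way is an amalgam.

Now consider an arbitrary span, with $\C_1\cap\C_2=\B$. An amalgam is the same
as a model of the identities of $\V$ and the diagrams of $\C_1$ and $\C_2$. By
local finiteness, each finite part of this theory is satisfied in an amalgam of
a span of finite algebras. The compactness theorem finishes the proof.
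\end{proof}

\section{Running $\T$ along a path} \label{sec:running}
An \emph{edge of degree $d$} in $\PP^L$ is an element of $(E_d)^L$. We write it
as $(d,s,t,z)$ with $s,t\in N^L$ and $z\in\ZZ_2^L$, and we call $s$ its
\emph{source} and $t$ its \emph{target}. Elements of $N^L$ are \emph{vertices}.
Similarly, a \emph{scalar} of $\PP^L$ is an element of $Z^L$, written $[z]$
with $z\in\ZZ_2^L$. The constant tuple with value $\key$ is again denoted by
$\key$.

A \emph{path} with vertices $v_0,\ldots,v_m$, where $m\geq1$, is a sequence
$w_1,\ldots,w_m$ of edges of degree $1$ in which $w_j$ has source $v_{j-1}$ and
target $v_j$. Repetitions are allowed. The path is a \emph{directed cycle} if
$v_m=v_0$. We think of $v_j$, for $j\geq1$, as cell $j$ of the tape.

Let $q(r)$ and $p(r)$ be the state and the head position of $\T$ at time $r$,
and let $m(r)=\max\{p(0),\ldots,p(r)\}$. Given a path as above and a time $r$
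with $m(r)\leq m$, define $\gamma_r\in Y^L$ by
\[
  \gamma_r(l)=\big(q(r),\,v_0(l),\,v_{p(r)}(l),\,c_r(l)\big).
\]
Here $c_r(l)$ depends on the word $W_r(l)=v_1(l)\cdots v_{m(r)}(l)$ as follows.
\begin{itemize}
  \item If $W_r(l)$ is not a chain, then $c_r(l)=*$.
  \item If $W_r(l)$ is a chain whose $j$th letter is $H$, then $c_r(l)$ is the
  content of cell $j$ at time $r$.
  \item If $W_r(l)$ is a chain without the letter $H$, then $c_r(l)=\square$.
\end{itemize}

\begin{lem} \label{lem:run}
We have $\gamma_0=I(w_1)$. Suppose that $\T$ executes the instruction $\iota$
at time $r$ and that $m(r+1)\leq m$. Let $w=w_{p(r)+1}$ if $\iota$ moves right,
and $w=w_{p(r)}$ if it moves left. Then $F_\iota(\gamma_r,w)$ is defined and
equals $\gamma_{r+1}$.
\end{lem}
\begin{proof}
The first assertion holds because $p(0)=m(0)=1$ and the tape is initially
blank. For the second, write $\iota=(q,a,b,\mu,q')$ and $p=p(r)$, and fix
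$l\in L$. Condition (F1) holds by the choice of $w$. If $v_p(l)=H$ and
$c_r(l)\neq*$, then $c_r(l)$ is the content of cell $p$, which is $a$. So (F2)
holds too. The first three entries of the value are those of $\gamma_{r+1}(l)$,
and it remains to check the fourth.

The source $s$ and target $t$ of $w(l)$ are consecutive letters of
$W_{r+1}(l)$. This word either equals $W_r(l)$ or is obtained from it by
appending the letter $t$ after its last letter $s$. Hence $W_{r+1}(l)$ is a
chain if and only if $W_r(l)$ is a chain and $s\prec t$. This agrees with the
first clause in the definition of $c'$.

Suppose then that $W_{r+1}(l)$ is a chain. If $v_p(l)=H$, the cell marked $H$
now contains $b$, as the second clause says. If $H$ occurs elsewhere in
$W_r(l)$, the marked cell has not changed. If $H$ does not occur in $W_r(l)$,
then $c_r(l)=\square$. In that case $H$ can occur in $W_{r+1}(l)$ only at the
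newly visited cell, which is blank, so $c_{r+1}(l)=\square$ as well.
\end{proof}

\section{If $\T$ halts} \label{sec:halts}
Throughout this section $\T$ halts. Fix $n\geq3$ such that the head stays in
the cells $1,\ldots,n-1$. We will build a directed cycle of length $n$ that
does not generate the key, and then give it two different total charges.

Let $L$ be the set of all functions $l:\ZZ_n\to N$. For $j\in\ZZ_n$ define the
vertex $v_j\in N^L$ by $v_j(l)=l(j)$. These $n$ vertices are distinct. For
$d\in\{-1,0,1\}$ put
\[
  e(d,j)=(d,v_j,v_{j+d},0).
\]
For each $j$, the edges $e(1,j),\ldots,e(1,j+n-2)$ form a path with vertices
$v_j,\ldots,v_{j+n-1}$. Let $\gamma_r^j$ be the element attached to this path
and to the time $r$ in Section \ref{sec:running}. It is defined for every $r$
up to and including the halting time. Let $B$ be the subset of $P^L$ that
consists of
\begin{itemize}
  \item all of the edges $e(d,j)$,
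  \item the scalar $[0]$,
  \item all of $\Omega^L$, and
  \item all of the elements $\gamma_r^j$.
\end{itemize}

\begin{lem} \label{lem:closed}
The set $B$ is closed under the operations of $\PP^L$.
\end{lem}
\begin{proof}
Closure under $\chi_a$, $\uparrow$, and $+$ is clear. Since the vertices $v_j$
are distinct, $M_{d,d'}(e(d,j),e(d',j'))$ is defined only if $j'=j+d$, and it
then equals $e(d+d',j)$. We also have
\[
  R_d(e(d,j))=e(-d,j+d),\qquad \tr(e(0,j))=[0],\qquad I(e(1,j))=\gamma_0^j.
\]
The operation $S$ is nowhere defined on $B$, because $\key\notin B$. The
operation $G$ is undefined at $\gamma_r^j$, because $1\leq p(r)\leq n-1$ and
hence $v_{j+p(r)}\neq v_j$.

Finally, suppose that $F_\iota(\gamma_r^j,w)$ is defined, where $w\in B$ and
$\iota=(q,a,b,\mu,q')$. Then $q=q(r)$. Put $p=p(r)$ and choose $l\in L$ with
\[
  l(j+i)=\begin{cases}
    1 & \text{if } 1\leq i<p,\\
    H & \text{if } i=p,\\
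    2 & \text{if } p<i\leq n-1.
  \end{cases}
\]
At this coordinate the word $W_r(l)$ is a chain with $H$ in position $p$, so
the last entry of $\gamma_r^j(l)$ is the scanned symbol. By (F2) this symbol is
$a$. Thus $\iota$ is the instruction that $\T$ executes at time $r$. By (F1),
$w=e(1,j+p)$ if $\iota$ moves right, and $w=e(1,j+p-1)$ if it moves left. Lemma
\ref{lem:run} now gives $F_\iota(\gamma_r^j,w)=\gamma_{r+1}^j\in B$.
\end{proof}

We thus have $\B\leq\PP^L$. For $0\leq j<n$ let $\varepsilon(d,j)\in\ZZ_2$ be
the parity of $\lfloor(j+d)/n\rfloor$. It equals $1$ just for the two edges
$e(1,n-1)$ and $e(-1,0)$. Fix $l_0\in L$ and define $h:B\to P$ by
\[
  h(e(d,j))=\big(d,\,v_j(l_0),\,v_{j+d}(l_0),\,\varepsilon(d,j)\big),
\]
and by $h(x)=x(l_0)$ for all other $x\in B$.

\begin{lem} \label{lem:twist}
The map $h$ is a homomorphism from $\B$ to $\PP$.
\end{lem}
\begin{proof}
We have $h(x)\sim x(l_0)$ for every $x\in B$. By (P1) and (P2), it is enough to
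compare charges for the operations listed in (P2). The operation $S$ is nowhere
defined on $B$, and $h$ preserves $[0]+[0]=[0]$. For $M_{d,d'}$, $R_d$, and
$\tr$, the required equations are
\[
  \varepsilon(d,j)+\varepsilon(d',j+d)=\varepsilon(d+d',j),\qquad
  \varepsilon(-d,j+d)=\varepsilon(d,j),\qquad
  \varepsilon(0,j)=0,
\]
with the second argument of $\varepsilon$ reduced modulo $n$. They follow from
the definition of $\varepsilon$.
\end{proof}

\begin{thm} \label{thm:halts}
If $\T$ halts, then $\V(\A^*(\T))$ does not have the AP.
\end{thm}
\begin{proof}
Let $\C_1=(\PP^L)^\flat$ and $\C_2=(\PP^L\times\PP)^\flat$. Let
$f_1:\B^\flat\to\C_1$ be the inclusion. Define $f_2:\B^\flat\to\C_2$ by
$f_2(\zero)=\zero$ and $f_2(x)=(x,h(x))$ for $x\in B$. If an operation of $\PP$
is defined at a tuple from $B$, then $f_2$ preserves its value, by Lemma
\ref{lem:twist}. If it is undefined there, then it is undefined at the image
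tuple, since it already fails in the factor $\PP^L$. As $f_2$ is injective, it
also preserves $\wedge$ and $\tri$. So $f_1,f_2$ is a span of members of $\Fl$.

Write $x\cdot y$ for $M_{0,0}(x,y)$, associated to the left, and consider the
term
\[
  \tau(y,\overline{x})
  =\tr\big(S(y,x_0)\cdot S(y,x_1)\cdots S(y,x_{n-1})\big).
\]
In $\A^*(\T)$ its value is $\zero$ unless $y=\key$. Therefore $\V$ satisfies
\begin{equation} \label{eq:keys}
  \tau(y,\overline{x})\tri\tau(y',\overline{x})
  \approx\tau(y',\overline{x})\tri\tau(y,\overline{x}).
\end{equation}
Indeed, in $\A^*(\T)$ both sides are $\zero$ unless $y=y'=\key$.

Let $\overline{b}=(e(1,0),\ldots,e(1,n-1))$, and let $\key_i$ be the key of
$\C_i$. The charges around the cycle $\overline{b}$ add up to $0$, and after
applying $h$ they add up to $1$. Hence
\[
  \tau(\key_1,f_1(\overline{b}))=f_1([0]),\qquad
  \tau(\key_2,f_2(\overline{b}))=\sigma,
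  \qquad\text{where } \sigma=([0],[1])\neq f_2([0]).
\]
Suppose that $g_1,g_2$ embed $\C_1,\C_2$ in some $\D\in\V$ with
$g_1f_1=g_2f_2$. Evaluate \eqref{eq:keys} in $\D$ at $y=g_1(\key_1)$,
$y'=g_2(\key_2)$, and $\overline{x}=g_1f_1(\overline{b})=g_2f_2(\overline{b})$.
Since $g_1f_1([0])=g_2f_2([0])$, the result is
\[
  g_2\big(f_2([0])\tri\sigma\big)=g_2\big(\sigma\tri f_2([0])\big).
\]
This says that $g_2(\sigma)=g_2(f_2([0]))$, contrary to the injectivity of
$g_2$.
\end{proof}

\section{If $\T$ does not halt} \label{sec:does not halt}
Throughout this section $\T$ does not halt, so its head visits every cell. We
will show that every homomorphism to $\PP$ extends, and deduce the AP from
this. The machine is used only in the first lemma.

\begin{lem} \label{lem:key}
If $\B\leq\PP^L$ contains a directed cycle, then $\key\in B$.
\end{lem}
\begin{proof}
Let the cycle have vertices $v_0,\ldots,v_m=v_0$, and let $r$ be the first time
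at which the head is on cell $m$. By Lemma \ref{lem:run} and induction,
$\gamma_0,\ldots,\gamma_r\in B$. In each coordinate $l$, the second and third
entries of $\gamma_r(l)$ are $v_0(l)$ and $v_m(l)$, which are equal. Hence
$G(\gamma_r)$ is defined and equals $\key$.
\end{proof}

\begin{lem} \label{lem:extension}
If $\B\leq\PP^L$, then every homomorphism $h:\B\to\PP$ extends to a
homomorphism $\PP^L\to\PP$.
\end{lem}
\begin{proof}
We first show that, apart from charges, $h$ is a projection.

\begin{claim}
There is $l_0\in L$ such that $h(x)\sim x(l_0)$ for all $x\in B$.
\end{claim}
\begin{claimproof}
The set $B\cap\Omega^L$ is nonempty, because the operations $\chi_a$ are total.
It is closed under $\uparrow$, so it is a Boolean subalgebra of $\Omega^L$. The
map $h$ preserves $\uparrow$, and therefore restricts to a Boolean homomorphism
from this finite algebra to $\Omega$. Such a homomorphism is evaluation at some
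$l_0\in L$. For $x\in B$ and $a=x(l_0)$ we then have
\[
  \chi_a(h(x))=h(\chi_a(x))=\chi_a(x(l_0))=\top. \qedhere
\]
\end{claimproof}

In particular, $h$ sends scalars to scalars. The set
$\{z\in\ZZ_2^L\mid[z]\in B\}$ is empty or a subspace, and $h$ is additive on
it. Choose a linear map $\lambda:\ZZ_2^L\to\ZZ_2$ with $h([z])=[\lambda(z)]$
for all scalars $[z]\in B$. For each edge $x=(d,s,t,z)$ in $B$, define
$\delta(x)\in\ZZ_2$ by
\[
  h(x)=\big(d,\,s(l_0),\,t(l_0),\,\lambda(z)+\delta(x)\big).
\]
Since $h$ is a homomorphism and $\lambda$ is linear, the following hold
whenever the operations involved are defined in $\B$:
\begin{equation} \label{eq:delta}
\begin{gathered}
  \delta(M_{d,d'}(x,y))=\delta(x)+\delta(y),\\
  \delta(R_d(x))=\delta(x),\qquad \delta(S(\key,x))=\delta(x).
\end{gathered}
\end{equation}
Moreover, if $x=(0,s,s,z)\in B$, then $h(\tr(x))=\tr(h(x))$ says that
$\lambda(z)=\lambda(z)+\delta(x)$. Thus
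\begin{equation} \label{eq:loop}
  \delta(x)=0 \quad\text{for every edge $x\in B$ of degree $0$ whose source is
  its target}.
\end{equation}

A \emph{closed walk} is a sequence $x_1,\ldots,x_k$ of edges in $B$, of any
degrees, in which the target of each edge is the source of the next and the
target of $x_k$ is the source of $x_1$. Its \emph{defect} is
$\delta(x_1)+\cdots+\delta(x_k)$.

\begin{claim}
Every closed walk has defect $0$.
\end{claim}
\begin{claimproof}
Suppose not, and take a closed walk of defect $1$ with $k$ as small as
possible. If $k\geq2$ and two cyclically consecutive edges have degrees $d,d'$
with $|d+d'|\leq1$, then $M_{d,d'}$ replaces them by a single edge. By
\eqref{eq:delta} this gives a shorter walk of defect $1$, which is impossible.
If $k=1$, then the only edge has nonzero degree, by \eqref{eq:loop}. In either
case, all of the edges have degree $1$ or all of them have degree $-1$. In the
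latter case we apply $R_{-1}$ to each edge and reverse the order, which does
not change the defect.

We may therefore assume that the walk is a directed cycle. By Lemma
\ref{lem:key}, $\key\in B$. The edges $S(\key,x_1),\ldots,S(\key,x_k)$ have
degree $0$, so $M_{0,0}$ composes them into a single edge $x\in B$ of degree
$0$ whose source is its target. By \eqref{eq:delta} we have $\delta(x)=1$,
contradicting \eqref{eq:loop}.
\end{claimproof}

Consider the graph on the vertex set $N^L$ formed by the edges in $B$. Every
edge has a reverse with the same value of $\delta$. Choose a root in each
connected component, and let $\varphi(v)$ be the sum of $\delta$ along a walk
from the root to $v$. By the claim this does not depend on the walk. We obtain
a function $\varphi:N^L\to\ZZ_2$ such that
\[
  \delta(x)=\varphi(s)+\varphi(t)
  \qquad\text{for every edge } x=(d,s,t,z)\in B.
\]
Now define $h':P^L\to P$ on all edges and scalars of $\PP^L$ by
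\[
  h'(d,s,t,z)=\big(d,\,s(l_0),\,t(l_0),\,\lambda(z)+\varphi(s)+\varphi(t)\big),
  \qquad h'([z])=[\lambda(z)].
\]
If $x\in P^L$ is neither an edge nor a scalar of $\PP^L$, put $h'(x)=h(x)$ when
$x\in B$, and $h'(x)=x(l_0)$ when $x\notin B$. Then $h'$ extends $h$, and
$h'(x)\sim x(l_0)$ for every $x$.

By (P1) and (P2), to see that $h'$ is a homomorphism we need only compare
charges for the operations listed in (P2). By (P3), their arguments in $\PP^L$
are edges, scalars, or the key, so the displayed formulas apply. The operation
$+$ is preserved because $\lambda$ is linear. So is $M_{d,d'}$, since the value
of $\varphi$ at the middle vertex is counted twice. The operations $R_d$ and
$S$ change neither $z$ nor $\varphi(s)+\varphi(t)$. Finally, $\tr$ is defined
only when $s=t$, and then $\varphi(s)+\varphi(t)=0$.
\end{proof}

\begin{thm} \label{thm:does not halt}
If $\T$ does not halt, then $\V(\A^*(\T))$ has the AP.
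\end{thm}
\begin{proof}
By Lemma \ref{lem:reduction}, it is enough to amalgamate a span of members of
$\Fl$. After enlarging the two codomains, we may assume that it has the form
\[
  f_1:\B^\flat\to(\PP^L)^\flat,\qquad f_2:\B^\flat\to(\PP^J)^\flat.
\]
Each $f_i$ restricts to an isomorphism from the partial algebra $\B$ onto a
closed subset of the corresponding power of $\PP$. Applying Lemma
\ref{lem:extension} in each coordinate gives homomorphisms $u:\PP^L\to\PP^J$
and $u':\PP^J\to\PP^L$ with $uf_1=f_2$ and $u'f_2=f_1$ on $B$. Define maps into
$\PP^L\times\PP^J$ by
\[
  g_1(x)=(x,u(x)) \qquad\text{and}\qquad g_2(y)=(u'(y),y).
\]
These are injective homomorphisms, and $g_1f_1=g_2f_2$ on $B$. Each has the
identity map as one component, so an operation that is undefined at a tuple is
also undefined at its image. Setting $g_i(\zero)=\zero$ therefore gives
embeddings into $(\PP^L\times\PP^J)^\flat$, which belongs to $\V$ by Lemma
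\ref{lem:flat}.
\end{proof}

\section{Conclusion} \label{sec:conclusion}
A variety has the \emph{deductive interpolation property} if the following
holds. Whenever a set of equations $\Sigma(\overline{x},\overline{y})$ entails
an equation $\eta(\overline{y},\overline{z})$ in the variety, there is a set of
equations $\Pi(\overline{y})$ such that $\Sigma$ entails $\Pi$ and $\Pi$
entails $\eta$. The results of the last two sections combine as follows.

\begin{thm} \label{thm:main}
For every Turing machine $\T$ as in Section \ref{sec:defining}, the variety
$\V(\A^*(\T))$ has a semilattice operation and the CEP, and the following
conditions are equivalent.
\begin{enumerate}
  \item $\T$ does not halt.
  \item $\V(\A^*(\T))$ has the amalgamation property.
  \item $\V(\A^*(\T))$ has the deductive interpolation property.
  \item The first-order theory of $\V(\A^*(\T))$ has a model completion.
\end{enumerate}
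\end{thm}
\begin{proof}
The CEP is Corollary \ref{cor:CEP}. Theorems \ref{thm:halts} and
\ref{thm:does not halt} show that (1) and (2) are equivalent. A variety with
the CEP has the AP if and only if it has the deductive interpolation property
(see \cite{MMT}), so (2) and (3) are equivalent. A universal theory with a
model completion has the AP (see \cite[Section 3.5]{ChangKeisler}), so (4)
implies (2).

Assume (2). The finite members of $\V$ form a uniformly locally finite class of
finite type that is closed under subalgebras and has the AP. It has the joint
embedding property too, as we can amalgamate over $\{\zero\}$. The Fra\"iss\'e
limit of such a class has quantifier elimination
\cite[Theorem 7.4.1]{Hodges}. Since $\V$ is locally finite, this limit
satisfies the same universal sentences as $\V$. Its theory is therefore the
model completion required in (4).
\end{proof}

\begin{cor} \label{cor:complete}
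The set of finite algebras $\A$ of finite type for which $\V(\A)$ has the AP is
$\Pi^0_1$-complete, and in particular undecidable. This remains true for
algebras with just one binary and one unary operation.
\end{cor}
\begin{proof}
By the compactness argument in Lemma \ref{lem:reduction}, $\V(\A)$ has the AP
if and only if every span of finite members has an amalgam. Membership of a
finite algebra in $\V(\A)$ is decidable. If $\C_1$ and $\C_2$ have an amalgam,
then they have one with $k=|C_1|+|C_2|$ generators, and hence with at most
$|A|^{|A|^k}$ elements. So the set is $\Pi^0_1$. It is $\Pi^0_1$-hard by
Theorem \ref{thm:main}.

For the last assertion, let $\A=\A^*(\T)$. List its operations as
$f_1,\ldots,f_k$, regarding each of them as binary by adding dummy variables.
Define two operations on $A^k$ by
\[
  x\circ y=(x_2,\ldots,x_k,y_1)
  \qquad\text{and}\qquad
  u(x)=\big(f_1(x_1,x_2),\ldots,f_k(x_1,x_2)\big).
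\]
The term $x\circ x$ rotates a tuple, and $k$ applications of $\circ$ assemble a
tuple from the first entries of any $k$ tuples. So $\circ$ generates every
operation that rearranges the entries of its arguments. With $u$, induction on
terms gives every operation on $A^k$ whose components are term operations of
$\A$ in those entries. Thus $(A^k;\circ,u)$ is term equivalent to the matrix
power $\A^{[k]}$. The varieties $\V(\A)$ and $\V(\A^{[k]})$ are equivalent as
categories \cite{McKenzieCategorical}. The embeddings in a variety are its
monomorphisms, so one of these varieties has the AP if and only if the other
does.
\end{proof}

In particular, there is no computable bound, in terms of $\A$, on the size of a
smallest span in $\V(\A)$ that has no amalgam. The algorithms known under
congruence distributivity cannot be extended to varieties with a semilattice
operation, even in the presence of the CEP.

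Lemma \ref{lem:flat} holds for infinite index sets as well, so the varieties
$\V(\A^*(\T))$ contain arbitrarily large simple algebras. Our construction
therefore does not settle whether the AP is decidable for finitely generated
varieties with a finite residual bound, or for the quasivariety generated by a
finite algebra.

\begin{thebibliography}{99}

\bibitem{BaldwinBerman}
J.~T. Baldwin and J.~Berman, \emph{The number of subdirectly irreducible
algebras in a variety}, Algebra Universalis \textbf{5} (1975), 379--389.

\bibitem{ChangKeisler}
C.~C. Chang and H.~J. Keisler, \emph{Model theory}, third ed., North-Holland,
Amsterdam, 1990.

\bibitem{FussnerMetcalfe}
W.~Fussner and G.~Metcalfe, \emph{Transfer theorems for finitely subdirectly
irreducible algebras}, J. Algebra \textbf{640} (2024), 1--20;
arXiv:2205.05148.

\bibitem{GratzerLakser}
G.~Gr\"atzer and H.~Lakser, \emph{The structure of pseudocomplemented
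distributive lattices. II: Congruence extension and amalgamation}, Trans. Amer.
Math. Soc. \textbf{156} (1971), 343--358.

\bibitem{Hodges}
W.~Hodges, \emph{Model theory}, Cambridge University Press, Cambridge, 1993.

\bibitem{Jackson}
M.~Jackson, \emph{Flat algebras and the translation of universal Horn logic to
equational logic}, J. Symbolic Logic \textbf{73} (2008), 90--128.

\bibitem{Kearnes}
K.~A. Kearnes, \emph{Finite algebras that generate an injectively complete
modular variety}, Bull. Austral. Math. Soc. \textbf{44} (1991), 303--324.

\bibitem{KMPT}
E.~W. Kiss, L.~M\'arki, P.~Pr\"ohle, and W.~Tholen, \emph{Categorical algebraic
properties. A compendium on amalgamation, congruence extension, epimorphisms,
residual smallness, and injectivity}, Studia Sci. Math. Hungar. \textbf{18}
(1983), 79--141.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Injectivity and congruence extension property in congruence
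distributive equational classes}, Algebra Universalis \textbf{10} (1980),
21--26.

\bibitem{McKenzieCategorical}
R.~McKenzie, \emph{An algebraic version of categorical equivalence for
varieties and more general algebraic categories}, Logic and algebra
(Pontignano, 1994), Dekker, New York, 1996, pp.~211--243.

\bibitem{McKenzieResidual}
R.~McKenzie, \emph{The residual bound of a finite algebra is not computable},
Internat. J. Algebra Comput. \textbf{6} (1996), 29--48.

\bibitem{McKenzieTarski}
R.~McKenzie, \emph{Tarski's finite basis problem is undecidable}, Internat. J.
Algebra Comput. \textbf{6} (1996), 49--104.

\bibitem{MMT}
G.~Metcalfe, F.~Montagna, and C.~Tsinakis, \emph{Amalgamation and interpolation
in ordered algebras}, J. Algebra \textbf{402} (2014), 21--82.

\bibitem{Moore}
M.~Moore, \emph{The undecidability of the definability of principal
subcongruences}, J. Symbolic Logic \textbf{80} (2015), 384--432;
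arXiv:1301.5588.

\bibitem{NS}
A.~M. Nurakunov and M.~M. Stronkowski, \emph{Profiniteness in finitely
generated varieties is undecidable}, J. Symbolic Logic \textbf{83} (2018),
1566--1578; arXiv:1712.09056.

\bibitem{Pigozzi}
D.~Pigozzi, \emph{Base-undecidable properties of universal varieties}, Algebra
Universalis \textbf{6} (1976), 193--223.

\bibitem{Rydval}
J.~Rydval, \emph{Finitely bounded homogeneity turned inside-out},
arXiv:2108.00452.

\bibitem{Willard}
R.~Willard, \emph{On McKenzie's method}, Period. Math. Hungar. \textbf{32}
(1996), 149--165.

\end{thebibliography}
\end{document}
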